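\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Strict Coassociativity and the Iterated Cobar Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams' cobar construction on the chains of a $2$-reduced simplicial set $X$ is a DG Hopf algebra, so it can be applied a second time. We prove that $\Omega^{2}C_{\ast}(X;R)$ has a natural, strictly coassociative coproduct giving the homology coalgebra of the double loop space if and only if $R$ contains $\mathbb{Q}$. The obstruction appears at every prime, does not involve compatibility with the product, and applies to all higher cobar complexes. On the other hand, the cobar construction can be iterated through strict DG Hopf algebras as far as connectivity allows: naturally over $\mathbb{Q}$, and over any ring for each individual Kan complex.
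\end{abstract}

\maketitle

\section{Introduction}

In 1956, J. F. Adams \cite{Adams} showed how to obtain a chain model $\Omega C_{\ast}(X)$ of the loop space of a simply connected space $X$ from the coalgebra $C_{\ast}(X)$. His construction takes a coalgebra and returns an algebra, so in order to repeat it one must find a coassociative coproduct on the result. H.-J. Baues \cite{Baues1}, \cite{Baues2} gave such a coproduct by a universal formula in the face operators, and so obtained a model $\Omega^{2}C_{\ast}(X)$ of the double loop space. No integral formula for the next step has been found. Instead, the higher loop spaces have been reached through structures that are coassociative only up to homotopy \cite{Fresse}, \cite{Smith}.

This paper determines when the next step is possible. Our main result, Theorem \ref{main}, is that $\Omega^{2}C_{\ast}(X;R)$ has a strictly coassociative coproduct, natural for simplicial maps and giving the correct homology coalgebra, if and only if $R$ is a $\mathbb{Q}$-algebra. The negative half holds at every prime, however highly connected $X$ is required to be. It does not assume that the coproduct is multiplicative, it does not depend on the choice made at the first step, and it applies to the $n$-fold cobar complex for every $n\geq2$ (Theorem \ref{obstruction}). The positive half gives natural DG Hopf algebra structures on all of the iterated cobar constructions over $\mathbb{Q}$ (Theorem \ref{rational}). We also show that naturality is essential to the obstruction: For each Kan complex, and in particular for the singular complex of a space, strict iteration is possible over every ring (Theorem \ref{Kan}).

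The question is raised in the work of S. Saneblidze and R. Umble \cite[\S 4]{SU2}, where the apparent impossibility of a strict coproduct on $\Omega^{2}C_{\ast}(X)$ is the first motivation given for the definition of an $A_{\infty}$-bialgebra. The evidence was geometric. The coproduct of Kadeishvili and Saneblidze \cite{KS} comes from a diagonal on permutahedra \cite{SU1} that is not coassociative, and Markl and Shnider \cite{MS} proved that the operad of associahedra has no coassociative diagonal. The latter is the closest impossibility theorem known to us. But a natural coproduct need not come from a diagonal on a family of polytopes, and such results do not decide the question. In the positive direction, Anick \cite{Anick} showed how to make a single Hopf algebra up to homotopy strict over $\mathbb{Q}$, and Baues \cite{Baues3} treated the first cobar construction rationally. Our positive results rely on the comparison theorems of Franz \cite{Franz}, Hess, Parent and Scott \cite{HPS} and Quillen \cite{Quillen}, and on the familiar device of splitting contractible generators off a free model \cite{BL}.

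The obstruction arises as follows. In characteristic $p$, a natural coassociative coproduct on the $n$-fold cobar complex makes simplicial cocycles into a restricted Lie algebra whose bracket has degree $-n$. Naturality forces the coboundaries of two faces of a simplex to commute unless the faces share at least $n$ vertices. When $n\geq2$, the Jacobi identity then bounds the number of positions that a shared vertex can occupy, while the existence of non-zero $p^{th}$ powers in loop space cohomology makes this number unbounded. There is an analogy with Kirillov's theorem that local Lie brackets on functions have order one \cite{Kirillov}. We prove this rigidity theorem in Section 2, apply it to cobar complexes in Section 3, and construct the strict iterations in Section 4.

\section{Restricted Brackets on Simplicial Cocycles}

All chains and cochains are normalized. In this section $k$ is an infinite field of characteristic $p>0$, cochains have coefficients in $k$, and $Z^{a}(X)$ denotes the cocycles of degree $a$. Fix integers $r\geq n\geq1$. Call an integer $a$ \emph{admissible} if $a>r$ and $a-n$ is even; in that case $a-n\geq2$.

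\subsection{Cocycles on a simplex}

Let $\Delta^{I}$ be the simplex on a finite totally ordered set $I$. Identify $C^{a}(\Delta^{I})$ with the part of degree $a+1$ in the exterior algebra on generators $\{e_{i}\}_{i\in I}$, so that the increasing product $e_{S}$ is the characteristic function of the face $S\subseteq I$. The coboundary is left multiplication by $e=\sum e_{i}$. An \emph{arbitrary} map of sets $f:I^{\prime}\rightarrow I$ induces, functorially, an algebra map
\begin{equation}
f^{\ast}e_{i}=\sum_{f(j)=i}e_{j}. \label{pullback}
\end{equation}
Since $f^{\ast}e=e$, it preserves cocycles. When $f$ is monotone, it is the usual map on cochains.

For $S\subseteq I$, let
\begin{equation*}
y_{S}=e\,e_{S}\in Z^{|S|}(\Delta^{I}).
\end{equation*}
The restriction of $y_{S}$ to a face is $y_{S}$ if that face contains $S$, and is zero otherwise. If $v$ is the least element of $I$, every $u\in Z^{a}(\Delta^{I})$ satisfies
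\begin{equation}
u=\sum_{v\notin U,\ |U|=a}u(\{v\}\cup U)\,y_{U}. \label{basis}
\end{equation}
Indeed, the difference of the two sides is a cocycle that does not involve $e_{v}$, hence is zero. The $y_{U}$ in (\ref{basis}) form a basis of $Z^{a}(\Delta^{I})$.

For a pointed simplicial set $Y$ with base point $y_{0}$, we use the following model of the $n$-fold suspension, in which $\star$ denotes the join:
\begin{equation*}
\Sigma^{n}Y=(Y\star\Delta^{n-1})\,/\,(Y\star\partial\Delta^{n-1}\ \cup\ y_{0}\star\Delta^{n-1}).
\end{equation*}
The correspondence $\sigma\mapsto\sigma\star\Delta^{n-1}$ identifies the reduced cochain complexes of $Y$ and $\Sigma^{n}Y$ with a shift of $n$ in degree. If $w$ is a cochain of positive degree on $Y$ and $\sigma\in Y_{l}$, then
\begin{equation}
(\sigma\star\Delta^{n-1})^{\ast}(\Sigma^{n}w)=(\sigma^{\ast}w)\,e_{l+1}\cdots e_{l+n}. \label{suspension}
\end{equation}

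\subsection{Restricted brackets}

\begin{definition}
A \underline{restricted bracket of degree $-n$} is a restricted Lie algebra structure $([-,-],\xi)$ on
\begin{equation*}
\bigoplus_{a\text{ admissible}}Z^{a}(X),
\end{equation*}
natural for maps of finite simplicial sets, such that

\begin{enumerate}
\item[\textit{(i)}] $[Z^{a}(X),Z^{b}(X)]\subseteq Z^{a+b-n}(X)$;

\item[\textit{(ii)}] for each admissible $a$ there is a natural linear map
\begin{equation*}
\mu:Z^{a}(X)^{\otimes p}\rightarrow C^{p(a-n)+n}(X)
\end{equation*}
with $\xi(u)=\mu(u\otimes\cdots\otimes u)$ for all $u\in Z^{a}(X)$.
\end{enumerate}

\noindent It is \underline{essential} if for each admissible $a$ there are a finite pointed simplicial set $Y$ and a cocycle $u\in Z^{a}(\Sigma^{n}Y)$ such that $\xi(u)$ is not a coboundary.
\end{definition}

\begin{example}
When $p=2$, the obvious candidate is given by Steenrod's products \cite{Steenrod}:
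\begin{equation*}
[u,v]=u\smile_{n}v+v\smile_{n}u\text{ \ and \ }\xi(u)=u\smile_{n}u.
\end{equation*}
Here $\xi(\Sigma^{n}w)$ represents $\Sigma^{n}(w^{2})$. For $n=1$ the brace relations on cochains \cite{GV} imply the restricted Lie identities, and we obtain an essential restricted bracket of degree $-1$.
\end{example}

For the rest of this section, fix a restricted bracket of degree $-n$. By Jacobson's formula \cite[V.7]{Jacobson}, the difference $\xi(\sum t_{i}u_{i})-\sum t_{i}^{p}\xi(u_{i})$ is a Lie polynomial of degree $p$ in the elements $t_{i}u_{i}$. Since $k$ is infinite, we may compare coefficients of $t_{1}\cdots t_{p}$. Thus for $u_{1},\ldots,u_{p}\in Z^{a}(X)$,
\begin{equation}
\mu\Big(\sum_{\pi}u_{\pi(1)}\otimes\cdots\otimes u_{\pi(p)}\Big)\in\operatorname{span}\big\{[\cdots[u_{\pi(1)},u_{\pi(2)}],\ldots,u_{\pi(p)}]\big\}_{\pi}, \label{polarization}
\end{equation}
where $\pi$ runs over all permutations. We call a linear combination of tensors of the form on the left \emph{symmetrized}. Note that $\mu$ sends symmetrized tensors to cocycles.

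Naturality alone makes the bracket local in the following sense:

\begin{proposition}
\label{local}Let $S,T\subseteq I$ have admissible cardinalities. If $|S\cap T|<n$, then $[y_{S},y_{T}]=0$. If $|S\cap T|=n$, then
\begin{equation*}
[y_{S},y_{T}]=\psi(S,T)\,y_{S\cup T},
\end{equation*}
where the scalar $\psi(S,T)$ depends only on the positions of $S$ and $T$ in the ordered set $S\cup T$.
\end{proposition}

\begin{proof}
It suffices to prove this after adjoining a new least element $v$ to $I$, since we can then restrict to $\Delta^{I}$. Expand $[y_{S},y_{T}]$ by (\ref{basis}). The coefficient of $y_{U}$, where $|U|=|S|+|T|-n$, can be computed on the face $\{v\}\cup U$. One of $y_{S},y_{T}$ vanishes on this face unless $S\cup T\subseteq U$. No such $U$ exists when $|S\cap T|<n$. When $|S\cap T|=n$ the only one is $U=S\cup T$, and its coefficient is computed on $\{v\}\cup S\cup T$.
\end{proof}

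\subsection{The cycles $z_{D}$}

Let $a$ be admissible and set
\begin{equation*}
m=a-n,\qquad q=pm,\qquad N=q+n.
\end{equation*}
Let $\Delta^{N}$ have vertices $0,\ldots,N$. For $t\in Z^{a}(\Delta^{N})^{\otimes p}$, let $\langle t\rangle\in k$ be the value of $\mu(t)$ on the top simplex. Face operators, and more generally the maps (\ref{pullback}), act diagonally on tensors.

Given an $n$-element subset $D\subset\{1,\ldots,N\}$ with complement $A$ in $\{1,\ldots,N\}$, define
\begin{equation*}
z_{D}=\sum\varepsilon(A_{1},\ldots,A_{p})\ (e\,e_{A_{1}}e_{D})\otimes\cdots\otimes(e\,e_{A_{p}}e_{D})\in Z^{a}(\Delta^{N})^{\otimes p}.
\end{equation*}
The sum runs over the ordered partitions of $A$ into $p$ sets of cardinality $m$, and the sign is given by $e_{A_{1}}\cdots e_{A_{p}}=\varepsilon(A_{1},\ldots,A_{p})\,e_{A}$. Since $m$ is even, the sign does not depend on the order of the blocks, and $z_{D}$ is symmetrized.

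All faces of $z_{D}$ vanish. For $d_{i}$ with $i\geq1$ this holds term by term, because $i$ lies in $D$ or in one of the blocks. For $d_{0}$, let $E$ be the span of $\{e_{i}\}_{i\in A}$ and let $e^{\prime}=\sum_{i\in A}e_{i}$. Then $d_{0}z_{D}$ is obtained from $e_{A}$ by applying the iterated coproduct $\Lambda^{q}E\rightarrow(\Lambda^{m}E)^{\otimes p}$, followed by $x\mapsto e^{\prime}xe_{D}$ on each factor. The second map factors through $\Lambda^{m}(E/ke^{\prime})$. Hence the composite factors through $\Lambda^{q}(E/ke^{\prime})$, which is zero because $\dim E=q$.

\begin{proposition}
\label{detect}Suppose that the bracket is essential. For each admissible $a$ and each $n$-element subset $D\subset\{1,\ldots,N\}$, there is a partition of $\{1,\ldots,N\}\smallsetminus D$ into sets $A_{1},\ldots,A_{p}$ of cardinality $m$ such that
\begin{equation*}
[\cdots[y_{S_{1}},y_{S_{2}}],\ldots,y_{S_{p}}]\neq0,\text{ \ where }S_{i}=A_{i}\cup D.
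\end{equation*}
\end{proposition}

\begin{proof}
Since $e\,e_{A_{i}}e_{D}=\pm y_{S_{i}}$, it suffices by (\ref{polarization}) to show that $\langle z_{D}\rangle\neq0$.

First let $D=\{q+1,\ldots,N\}$. The simplicial vector space $K=Z^{m}(\Delta^{\bullet})$ is the standard model of $K(k,m)$, spanned by the degeneracies of one $m$-simplex. Hence the normalized chain complex of $K^{\otimes p}$ vanishes above degree $q$. By the Eilenberg--Zilber theorem its homology in degree $q$ is one-dimensional, and therefore so is its space of $q$-cycles. The element
\begin{equation*}
z=\sum\varepsilon(A_{1},\ldots,A_{p})\ y_{A_{1}}\otimes\cdots\otimes y_{A_{p}}\in Z^{m}(\Delta^{q})^{\otimes p}
\end{equation*}
is non-zero by (\ref{basis}), and all of its faces vanish by the argument just given. Thus $z$ spans the normalized $q$-cycles. Consider the functional
\begin{equation*}
\mu^{\prime}(w_{1}\otimes\cdots\otimes w_{p})=\langle w_{1}e_{D}\otimes\cdots\otimes w_{p}e_{D}\rangle,\qquad w_{i}\in Z^{m}(\Delta^{q}).
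\end{equation*}
It vanishes on degenerate elements by naturality of $\mu$, and $\mu^{\prime}(z)=\langle z_{D}\rangle$. If this value were zero, we would have $\mu^{\prime}=\nu\partial$ for some functional $\nu$ on normalized $(q-1)$-chains. Given $w\in Z^{m}(Y)$, define $\phi\in C^{q-1}(Y)$ by $\phi(\tau)=\nu((\tau^{\ast}w)^{\otimes p})$. For $\sigma\in Y_{q}$, formula (\ref{suspension}) would give
\begin{equation*}
\xi(\Sigma^{n}w)(\sigma\star\Delta^{n-1})=\mu^{\prime}\big((\sigma^{\ast}w)^{\otimes p}\big)=(\delta\phi)(\sigma).
\end{equation*}
Then $\xi$ would send every $a$-cocycle on every $\Sigma^{n}Y$ to a coboundary, contrary to hypothesis. So $\langle z_{D}\rangle\neq0$ for this $D$.

To pass to the other subsets, let $t\in Z^{a}(\Delta^{N})^{\otimes p}$ be any symmetrized tensor whose faces all vanish. Then $g^{\ast}t=0$ for every map $g$ into $\{0,\ldots,N\}$ that is not surjective. Let $\tau$ be the transposition of $i$ and $i+1$, and let $f:\{0,\ldots,N+1\}\rightarrow\{0,\ldots,N\}$ have the sequence of values
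\begin{equation*}
0,\ldots,i-1,\ i,\ i+1,\ i,\ i+2,\ldots,N.
\end{equation*}
The only faces of $f^{\ast}t$ that can be non-zero are $d_{i}f^{\ast}t=\tau^{\ast}t$ and $d_{i+2}f^{\ast}t=t$. As $f^{\ast}t$ is symmetrized, $\mu(f^{\ast}t)$ is a cocycle on $\Delta^{N+1}$. Evaluating its coboundary, and using naturality of $\mu$ for face maps only, we obtain
\begin{equation*}
\langle\tau^{\ast}t\rangle+\langle t\rangle=0.
\end{equation*}
The tensor $\tau^{\ast}t$ is again symmetrized with vanishing faces, so $\langle\pi^{\ast}t\rangle=\pm\langle t\rangle$ for every permutation $\pi$ of the vertices. Finally, $\pi^{\ast}z_{D}=\pm z_{\pi^{-1}(D)}$ when $\pi$ fixes $0$, and these permutations act transitively on the subsets $D$.
\end{proof}

\subsection{Rigidity}

\begin{theorem}
\label{rigidity}If $n\geq2$, no restricted bracket of degree $-n$ is essential.
\end{theorem}

The role of the hypothesis $n\geq2$ can be seen in advance. Suppose that $y_{S\cup S^{\prime}}$ is a multiple of $[y_{S},y_{S^{\prime}}]$. A set $T$ can then meet $S\cup S^{\prime}$ in $n$ points while meeting each of $S$ and $S^{\prime}$ in fewer than $n$ points. For such a $T$, the Jacobi identity forces $[y_{S\cup S^{\prime}},y_{T}]=0$. This cannot happen when $n=1$.

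\begin{proof}
Suppose that the bracket is essential. For admissible $a$, let $J_{a}$ be the set of all $j\in\{n,\ldots,a\}$ for which some simplex has faces $S=\{s_{1}<\cdots<s_{a}\}$ and $T$, with $|T|$ admissible, such that
\begin{equation*}
S\cap T=\{s_{1},\ldots,s_{n-1},s_{j}\}\text{ \ and \ }[y_{S},y_{T}]\neq0.
\end{equation*}
The integer $N=p(a-n)+n$ is again admissible. We claim that
\begin{equation}
p(a-n)+1\leq|J_{a}|^{p}\text{ \ \ and \ \ }|J_{N}|\leq|J_{a}|. \label{bounds}
\end{equation}

For the first inequality, let $n\leq\ell\leq N$ and apply Proposition \ref{detect} to $D=\{1,\ldots,n-1,\ell\}$. By Proposition \ref{local}, the iterated bracket of $y_{S_{1}},\ldots,y_{S_{i-1}}$ is a multiple of $y_{S_{1}\cup\cdots\cup S_{i-1}}$. Put $T_{1}=S_{2}$ and $T_{i}=S_{1}\cup\cdots\cup S_{i-1}$ for $i\geq2$. Then $|T_{i}|$ is admissible, $S_{i}\cap T_{i}=D$ and $[y_{S_{i}},y_{T_{i}}]\neq0$ for all $i$. Hence the position $j_{i}$ of $\ell$ in $S_{i}$ belongs to $J_{a}$. Now $j_{i}-n$ is the number of elements of $A_{i}$ less than $\ell$, so that
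\begin{equation*}
\ell-n=(j_{1}-n)+\cdots+(j_{p}-n).
\end{equation*}
Thus the $p(a-n)+1$ values of $\ell$ give distinct elements $(j_{1},\ldots,j_{p})$ of $(J_{a})^{p}$.

For the second inequality, apply Proposition \ref{detect} to $D=\{N-n+1,\ldots,N\}$ and fix the resulting sets $S_{1},\ldots,S_{p}$. Since $1\notin D$, exactly one of them, say $S_{h}$, contains $1$. Let $j\in J_{N}$, and choose $U=\{u_{1}<\cdots<u_{N}\}$ and $T$ with
\begin{equation*}
U\cap T=\{u_{1},\ldots,u_{n-1},u_{j}\}\text{ \ and \ }[y_{U},y_{T}]\neq0.
\end{equation*}
Let $U_{i}=\{u_{s}\,|\,s\in S_{i}\}$. The scalars in Proposition \ref{local} depend only on relative positions, so $[\cdots[y_{U_{1}},y_{U_{2}}],\ldots,y_{U_{p}}]$ is a non-zero multiple of $y_{U}$. By the Jacobi identity, $[y_{U_{i}},y_{T}]\neq0$ for some $i$. Then $|U_{i}\cap T|\geq n$, and consequently $U_{i}$ contains all of $U\cap T$. Since $n\geq2$, it contains $u_{1}$, and $i=h$. Moreover, $u_{1},\ldots,u_{n-1}$ are the first $n-1$ elements of $U_{h}$. Therefore $j\in S_{h}$, and the position of $j$ in $S_{h}$ belongs to $J_{a}$. This defines an injection $J_{N}\rightarrow J_{a}$ and proves (\ref{bounds}).

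Now choose an admissible $a_{0}$ and set $a_{i+1}=p(a_{i}-n)+n$. By (\ref{bounds}),
\begin{equation*}
p^{i+1}(a_{0}-n)+1\leq|J_{a_{i}}|^{p}\leq|J_{a_{0}}|^{p}
\end{equation*}
for every $i$, which is impossible.
\end{proof}

\section{The obstruction}

A simplicial set $X$ is \emph{$r$-reduced} if $X_{i}$ is a point for $i\leq r$. Let $\mathcal{S}_{r}$ be the category of finite $r$-reduced simplicial sets, and let $\bar{C}_{\ast}(X)$ denote the reduced chains. In this section $k$ is any field of characteristic $p>0$ and $r\geq n\geq2$. We use very little about the iterated cobar construction, and we record it in a definition.

\begin{definition}
An \underline{$n$-fold cobar complex} is a functor $F$ from $\mathcal{S}_{r}$ to DG $k$-modules with the following properties:

\begin{enumerate}
\item[\textit{(i)}] As a functor to graded modules, $F(X)$ is the direct sum of $k$ in degree zero and of copies of modules
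\begin{equation*}
C_{c_{1}}(X)\otimes\cdots\otimes C_{c_{l}}(X),\qquad l\geq1,\ c_{i}>r,
\end{equation*}
finitely many in each degree. Such a summand has \underline{length} $l$, and it lies in degree at least $\sum(c_{i}-n)$.

\item[\textit{(ii)}] The summands of length one form $s^{-n}\bar{C}_{\ast}(X)$, and the projection $F(X)\rightarrow s^{-n}\bar{C}_{\ast}(X)$ is a chain map up to sign.
\end{enumerate}
\end{definition}

\begin{example}
\label{double}Recall that $\Omega C$ is the tensor algebra on $s^{-1}\bar{C}$. Each application of $\Omega$ lowers the degree of a tensor of length $l$ by at most $l$. Hence $\Omega^{2}C_{\ast}(X)$ is a $2$-fold cobar complex, whether it is formed with Baues' coproduct or with any other natural DG coalgebra structure on $\Omega C_{\ast}(X)$. For every $n$, the dual of Fresse's $n$-fold bar complex of $C^{\ast}(X)$ \cite{Fresse} is an $n$-fold cobar complex.
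\end{example}

By a \emph{coproduct} on $F(X)$ we mean a chain map $F(X)\rightarrow F(X)\otimes F(X)$. No product on $F(X)$ is assumed.

\begin{theorem}
\label{obstruction}Let $k$ be a field of characteristic $p>0$ and let $r\geq n\geq2$. An $n$-fold cobar complex $F$ has no natural coassociative coproduct such that
\begin{equation*}
H_{\ast}(F(X))\approx H_{\ast}(\Omega^{n}|X|;k)
\end{equation*}
as graded coalgebras for every $X\in\mathcal{S}_{r}$. The isomorphisms are not required to be natural.
\end{theorem}

\begin{proof}
Suppose that such a coproduct exists. Extending scalars, we may assume that $k$ is infinite. The graded dual $B(X)$ of $F(X)$ is a natural associative DG algebra, and its cohomology is isomorphic to $H^{\ast}(\Omega^{n}|X|;k)$. The functionals that vanish on all summands of length other than one form a subcomplex $P(X)\subset B(X)$, which is a shifted copy of the reduced cochain complex. Write $\bar{u}\in P(X)$ for the element of degree $a-n$ corresponding to $u\in C^{a}(X)$. We show that commutators and $p^{th}$ powers in $B(X)$ give an essential restricted bracket of degree $-n$.

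Call a tensor of simplices in a summand of $F(X)$ a \emph{word}. Let $M_{c}$ be the quotient of $\Delta^{c}$ by its $r$-skeleton. A word of length $l$ in $F(X)$ is the image, under a map
\begin{equation*}
M=M_{c_{1}}\vee\cdots\vee M_{c_{l}}\rightarrow X,
\end{equation*}
of the word $\iota\in F(M)$ made of the top simplices. An element of $B(M)$ that is pulled back along the projection onto a proper subwedge vanishes on $\iota$. A cocycle $u$ of positive degree on $M$ is a sum $u_{1}+\cdots+u_{l}$ of cocycles pulled back from the wedge summands.\vspace{0.1in}

\noindent(1) \emph{If $u$ and $v$ are cocycles of admissible degrees $a$ and $b$, then $[\bar{u},\bar{v}]=\bar{u}\bar{v}-\bar{v}\bar{u}$ lies in $P(X)$.}

We must show that the commutator vanishes on each word of length $l\geq2$ and degree $a+b-2n$. By naturality we may take $X=M$ and evaluate the terms $[\bar{u}_{i},\bar{v}_{j}]$ on $\iota$. Such a term is pulled back from a proper subwedge unless $l=2$ and $i\neq j$. In the remaining case, if $u_{i}$ and $v_{j}$ are non-zero then $c_{i}\geq a$ and $c_{j}\geq b$. But $a+b-2n\geq c_{i}+c_{j}-2n$ by (i), so that $c_{i}=a$ and $c_{j}=b$. Hence $u_{i}$ and $v_{j}$ are pulled back from the spheres $S^{a}=\Delta^{a}/\partial\Delta^{a}$ and $S^{b}=\Delta^{b}/\partial\Delta^{b}$. We may therefore evaluate their commutator in $B(S^{a}\vee S^{b})$, on a word that involves both spheres.

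The cohomology of $B(S^{a}\vee S^{b})$ is graded commutative, and $\bar{u}_{i}$ and $\bar{v}_{j}$ are cocycles of even degree. Thus their commutator is a coboundary $\delta\phi$, where $\phi$ has degree $a+b-2n-1$. By (i), no word of this degree involves both spheres. So $\phi$ is a sum of two elements pulled back from $S^{a}$ and $S^{b}$, and the same is true of $\delta\phi$. It follows that $\delta\phi$ vanishes on every word that involves both spheres.\vspace{0.1in}

\noindent(2) \emph{If $u$ is a cocycle of admissible degree, then $\bar{u}^{p}\in P(X)$.}

Again take $X=M$ with $l\geq2$. By Jacobson's formula, $\bar{u}^{p}$ is the sum of $\bar{u}_{1}^{p}+\cdots+\bar{u}_{l}^{p}$ and a Lie polynomial in the $\bar{u}_{i}$. Each $\bar{u}_{i}^{p}$ is pulled back from one wedge summand, and the Lie polynomial lies in $P(M)$ by (1). All of these terms vanish on $\iota$.\vspace{0.1in}

By (1) and (2), the cocycles of admissible degree span a restricted Lie subalgebra of the even part of $B(X)$. For $\mu$ we take the component of length one of the $p$-fold product. An arbitrary finite simplicial set has the same cochains in degrees greater than $r$ as its quotient by the $r$-skeleton, and this quotient is a functor to $\mathcal{S}_{r}$. So we have a restricted bracket of degree $-n$.\vspace{0.1in}

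\noindent(3) \emph{This bracket is essential.}

Let $a$ be admissible and $m=a-n$. Triangulate $\mathbb{C}P^{pm/2}$ and let $Y$ be its quotient by the $(m-1)$-skeleton. The generator of $H^{m}(\mathbb{C}P^{pm/2};k)$ lifts to a class in $H^{m}(Y;k)$ whose $p^{th}$ power is non-zero. Let $X=\Sigma^{n}Y$. It is $(a-1)$-reduced, hence lies in $\mathcal{S}_{r}$. Since $m\geq2$, the map $|Y|\rightarrow\Omega^{n}|X|$ induces an isomorphism on $H^{m}$ by Freudenthal's theorem. Therefore $H^{m}(\Omega^{n}|X|;k)$ contains a class with non-zero $p^{th}$ power, and so does $H^{m}(B(X))$. Words of length at least two in $F(X)$ have degree at least $2m$, so this class is represented by $\bar{u}$ for some $u\in Z^{a}(X)$. Then $\bar{u}^{p}$ is not a coboundary in $B(X)$. Since $P(X)$ is a subcomplex, $\xi(u)$ is not a coboundary in $C^{\ast}(X)$.\vspace{0.1in}

This contradicts Theorem \ref{rigidity}.
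\end{proof}

\begin{remark}
In an $A_{\infty}$-bialgebra $(H,\omega^{j,i})$ in the sense of \cite{SU2}, the operation $\omega^{3,1}$ is a chain homotopy between the two iterates of the coproduct $\omega^{2,1}$. Thus every natural $A_{\infty}$-bialgebra structure on $\Omega^{2}C_{\ast}(X;\mathbb{Z})$ that induces the coproduct of $H_{\ast}(\Omega^{2}|X|;\mathbb{F}_{p})$ has $\omega^{3,1}\neq0$ modulo $p$. This remains so when the mixed operations $\omega^{j,i}$ with $i,j\geq2$ are allowed to be non-zero.
\end{remark}

\section{Cobar towers}

Now let $R$ be any non-zero commutative ring with identity. We first recall Baues' DG Hopf algebra structure on $\Omega C_{\ast}(X)$ for a $1$-reduced $X$ \cite{Baues1}, \cite{Baues2}. A simplex $\sigma\in X_{l+1}$ gives a generator $[\sigma]$ of degree $l$. We set $[\sigma]=1$ when $l=0$, and $[\sigma]=0$ when $l>0$ and $\sigma$ is degenerate. With cubical sign conventions,
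\begin{equation}
d[\sigma]=\sum_{i=1}^{l}(-1)^{i}\big([d_{i}\sigma]-[\sigma(0,\ldots,i)]\,[\sigma(i,\ldots,l+1)]\big) \label{differential}
\end{equation}
and
\begin{equation}
\Delta[\sigma]=\sum\pm\,[\sigma(i_{0},i_{1},\ldots,i_{t+1})]\otimes\prod_{s=0}^{t}[\sigma(i_{s},i_{s}+1,\ldots,i_{s+1})]. \label{coproduct}
\end{equation}
The second sum runs over all $0=i_{0}<i_{1}<\cdots<i_{t+1}=l+1$, and the sign is that of the shuffle of $\{i_{1},\ldots,i_{t}\}$ with its complement in $\{1,\ldots,l\}$.

Let $G$ denote Kan's loop group functor. If $X$ is $r$-reduced and $j\leq r$, then $G^{j}X$ is an $(r-j)$-reduced model of $\Omega^{j}|X|$. Szczarba's natural map
\begin{equation}
\Omega C_{\ast}(X)\rightarrow C_{\ast}(GX) \label{Szczarba}
\end{equation}
is a quasi-isomorphism of DG Hopf algebras for every $1$-reduced $X$ \cite{Szczarba}, \cite{Franz}.

\begin{definition}
A \underline{cobar tower} on an $r$-reduced simplicial set $X$ is a sequence of DG Hopf algebras $A_{1},\ldots,A_{r}$ such that

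\begin{enumerate}
\item[\textit{(i)}] $A_{1}$ is $\Omega C_{\ast}(X)$ with Baues' coproduct, and $A_{j+1}=\Omega A_{j}$ as a DG algebra;

\item[\textit{(ii)}] $A_{j}$ is joined to $C_{\ast}(G^{j}X)$ by a chain of quasi-isomorphisms of connected $R$-projective DG coalgebras that vanish in degrees $1,\ldots,r-j$.
\end{enumerate}
\end{definition}

The functor $\Omega$ preserves quasi-isomorphisms of $1$-connected $R$-projective DG coalgebras. So by (\ref{Szczarba}), condition (ii) for $A_{j}$ implies that $H_{\ast}(A_{j+1})$ is the Pontryagin algebra of $\Omega^{j+1}|X|$.

\subsection{Kan complexes}

Call a map of $R$-projective DG coalgebras an \emph{acyclic inclusion} if it is injective and its cokernel is a contractible complex of projective modules. Acyclic inclusions are closed under composition.

\begin{proposition}
\label{extend}Let $C\rightarrow C^{\prime}$ be an acyclic inclusion of $1$-connected DG coalgebras. Every DG Hopf algebra structure on the DG algebra $\Omega C$ extends to $\Omega C^{\prime}$, and $\Omega C\rightarrow\Omega C^{\prime}$ is then an acyclic inclusion.
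\end{proposition}

\begin{proof}
Write $s^{-1}(C^{\prime}/C)=E\oplus dE$, where $E$ is projective and $d:E\rightarrow dE$ is bijective. A lift of $E$ to $s^{-1}\bar{C}^{\prime}$ determines a map of DG algebras from the free product
\begin{equation*}
\Omega C\sqcup T(E\oplus dE)\rightarrow\Omega C^{\prime}.
\end{equation*}
Both sides are tensor algebras on positively graded modules and the map is bijective on indecomposables, so it is an isomorphism. Extend the coproduct of $\Omega C$ multiplicatively by making $E\oplus dE$ primitive. The extension is coassociative and commutes with $d$, because both statements hold on generators. The cokernel of $\Omega C\rightarrow\Omega C^{\prime}$ is a direct sum of tensor products of complexes of projective modules, and each product has a contractible factor $E\oplus dE$.
\end{proof}

\begin{theorem}
\label{Kan}Over any ring $R$, every $r$-reduced Kan complex has a cobar tower.
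\end{theorem}

\begin{proof}
For a $1$-reduced Kan complex $X$, let $LX$ be the fibre of the simplicial path fibration:
\begin{equation*}
(LX)_{l}=\{\sigma\in X_{l+1}\,|\,d_{l+1}\sigma=\ast\},
\end{equation*}
with faces $d_{0},\ldots,d_{l}$ and degeneracies $s_{0},\ldots,s_{l}$. It is a Kan complex, and it is $(r-1)$-reduced when $X$ is $r$-reduced. The adjoint of the canonical map $\Sigma LX\rightarrow X$ is a weak equivalence $|LX|\rightarrow\Omega|X|$. Define
\begin{equation*}
\alpha_{X}:C_{\ast}(LX)\rightarrow\Omega C_{\ast}(X),\qquad\alpha_{X}(\sigma)=[\sigma].
\end{equation*}
A non-degenerate simplex of $LX$ of positive dimension is non-degenerate in $X$, so $\alpha_{X}$ is injective with free cokernel.

If $\sigma\in(LX)_{l}$, every face of $\sigma$ that omits the vertex $l+1$ is the base point. Hence (\ref{differential}) and (\ref{coproduct}) reduce to
\begin{equation*}
d[\sigma]=\sum_{i=0}^{l}(-1)^{i}[d_{i}\sigma]\text{ \ and \ }\Delta[\sigma]=\sum_{t=0}^{l}[\sigma(0,\ldots,t,l+1)]\otimes[\sigma(t,\ldots,l+1)].
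\end{equation*}
These are the boundary and the Alexander--Whitney coproduct of $LX$, so $\alpha_{X}$ is a map of DG coalgebras. It factors as
\begin{equation*}
C_{\ast}(LX)\rightarrow\Omega C_{\ast}(\Sigma LX)\rightarrow\Omega C_{\ast}(X).
\end{equation*}
For any reduced $Y$, the map $C_{\ast}(Y)\rightarrow\Omega C_{\ast}(\Sigma Y)$ appearing here is a chain model of the unit $|Y|\rightarrow\Omega\Sigma|Y|$ (this is \cite{HPS}, up to reversing the order of vertices). Thus $\alpha_{X}$ models the weak equivalence $|LX|\rightarrow\Omega|X|$, and is an acyclic inclusion.

Now let $X$ be $r$-reduced and start with $\alpha_{X}:C_{\ast}(LX)\rightarrow A_{1}$. Suppose that $j<r$ and that we have $A_{j}$ together with an acyclic inclusion $C_{\ast}(L^{j}X)\rightarrow A_{j}$. By Proposition \ref{extend}, Baues' coproduct on $\Omega C_{\ast}(L^{j}X)$ extends to $A_{j+1}=\Omega A_{j}$, and the composite
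\begin{equation*}
C_{\ast}(L^{j+1}X)\overset{\alpha}{\longrightarrow}\Omega C_{\ast}(L^{j}X)\longrightarrow A_{j+1}
\end{equation*}
is an acyclic inclusion. Condition (ii) follows because $L^{j}X$ and $G^{j}X$ are homotopy equivalent $(r-j)$-reduced Kan complexes.
\end{proof}

\begin{example}
Let $X$ be an $r$-connected pointed topological space, $r\geq2$, and let $C_{\ast}(X)$ be generated as usual by the singular simplices whose $r$-skeleton lies at the base point. These simplices form an $r$-reduced Kan complex. So the integral complexes $\Omega^{2}C_{\ast}(X),\ldots,\Omega^{r}C_{\ast}(X)$ can be formed successively, each as a strictly coassociative DG Hopf algebra modelling the corresponding loop space. For a single space, then, the strict coproduct discussed in \cite[\S 4]{SU2} does exist.
\end{example}

\subsection{Rational coefficients}

In this subsection $R=\mathbb{Q}$. Call a functor from $\mathcal{S}_{r}$ to augmented DG algebras, or to DG Lie algebras, \emph{cellular} if it is freely generated, apart from the differential, by a positively graded functor $V$ in which each $V_{i}$ is a projective functor to vector spaces. Cellular functors are cofibrant in the projective model structure, in which every object is fibrant. Every functor to positively graded DG Lie algebras receives a natural quasi-isomorphism from a cellular one, constructed degree by degree. We write $\mathbb{L}$ for the free graded Lie algebra and $U$ for the universal enveloping algebra.

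We use two standard facts: $H(U\mathfrak{g})=UH(\mathfrak{g})$ \cite[Appendix B]{Quillen}, and a map of free connected DG algebras or DG Lie algebras is a quasi-isomorphism if and only if its linear part is one \cite{BL}.

\begin{proposition}
\label{Lie}Let $A=(TV,d)$ be a cellular functor to DG algebras. Suppose that $A$ is joined by natural quasi-isomorphisms of augmented DG algebras to $U\mathfrak{g}$, where $\mathfrak{g}$ is a functor to positively graded DG Lie algebras. Then $A$ is naturally isomorphic to $U\mathfrak{h}$ for some cellular $\mathfrak{h}$.
\end{proposition}

\begin{proof}
We may assume that $\mathfrak{g}=(\mathbb{L}W,d)$ is cellular. Then $U\mathfrak{g}$ is cellular, and there is a natural quasi-isomorphism $f:U\mathfrak{g}\rightarrow A$. Its linear part $f_{1}:(W,d_{1})\rightarrow(V,d_{1})$ is a quasi-isomorphism. For each $i\geq2$, adjoin to $W$ a copy of $V_{i}$ together with a copy of $V_{i}$ in degree $i-1$ as its boundary, and extend $f$ by the identity on the first copy. Now $f$ is still a quasi-isomorphism and $f_{1}$ is surjective. (In degree one, its image contains the boundaries and maps onto homology.)

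Since the $V_{i}$ are projective, $\ker f_{1}$ is a degreewise summand of $W$. It is a bounded below acyclic complex of projective functors, so $\ker f_{1}=E\oplus d_{1}E$ with $d_{1}$ injective on $E$. Choose a complement $V^{\prime}$ to $\ker f_{1}$ in $W$. As $dE$ agrees with $d_{1}E$ modulo brackets, $V^{\prime}\oplus E\oplus dE$ freely generates $\mathfrak{g}$. Let $\mathfrak{h}$ be the quotient of $\mathfrak{g}$ by the ideal generated by $E$ and $dE$. Then $\mathfrak{h}$ is cellular. The projection $\mathfrak{g}\rightarrow\mathfrak{h}$ has linear part $W\rightarrow W/\ker f_{1}$, so it is a surjective quasi-isomorphism and has a natural section $g$. The linear part of $f\circ Ug:U\mathfrak{h}\rightarrow A$ is the isomorphism $W/\ker f_{1}\rightarrow V$. Therefore $f\circ Ug$ is an isomorphism.
\end{proof}

\begin{theorem}
\label{rational}Let $r\geq2$. Over $\mathbb{Q}$, there is a cobar tower that is natural for all maps of $r$-reduced simplicial sets. Its terms $A_{2},\ldots,A_{r}$ are cocommutative.
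\end{theorem}

\begin{proof}
Normalized chains are a natural summand of unnormalized chains. Hence $C_{c_{1}}(X)\otimes\cdots\otimes C_{c_{l}}(X)$ is a natural summand of the vector space with basis $\operatorname{Hom}(M_{c_{1}}\vee\cdots\vee M_{c_{l}},X)$, and is a projective functor on $\mathcal{S}_{r}$. So $\Omega A_{1}$ is cellular.

For $1$-reduced $Y$, Quillen's DG Lie algebra $\lambda(Y)$ is the normalization of the simplicial Lie algebra of primitives in the completed group algebra $\widehat{\mathbb{Q}}[GY]$. Writing $\mathcal{N}$ for normalization, the natural maps of DG algebras
\begin{equation*}
C_{\ast}(GY)\longrightarrow\mathcal{N}\widehat{\mathbb{Q}}[GY]\longleftarrow U\lambda(Y)
\end{equation*}
are quasi-isomorphisms \cite[Part I]{Quillen}, \cite{MM}. Take $Y=GX$. Two applications of (\ref{Szczarba}) give natural quasi-isomorphisms
\begin{equation*}
\Omega A_{1}\longrightarrow\Omega C_{\ast}(GX)\longrightarrow C_{\ast}(G^{2}X).
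\end{equation*}
By Proposition \ref{Lie}, $A_{2}=\Omega A_{1}$ is naturally an enveloping algebra $U\mathfrak{h}_{2}$, and hence a cocommutative DG Hopf algebra. This structure extends from $\mathcal{S}_{r}$ to all $r$-reduced simplicial sets because $\Omega^{2}C_{\ast}$ commutes with filtered colimits. The cobar construction on a cocommutative DG coalgebra $C$ is naturally the enveloping algebra of the DG Lie algebra $\mathbb{L}(s^{-1}\bar{C})$. So we obtain natural cocommutative DG Hopf algebras $A_{j}=\Omega A_{j-1}=U\mathfrak{h}_{j}$ for all $2\leq j\leq r$.

It remains to verify (ii). For $j=1$ it holds by (\ref{Szczarba}). Let $j\geq2$, assume it for $j-1$, and set $\pi=\pi_{\ast}(G^{j}X)\otimes\mathbb{Q}$. Then
\begin{equation*}
UH(\mathfrak{h}_{j})=H(A_{j})\approx H_{\ast}(G^{j}X)
\end{equation*}
as algebras. Since $j\geq2$, the right side is the free graded commutative algebra on $\pi$ \cite{MM}. Thus $H(\mathfrak{h}_{j})$ is abelian, and passing to indecomposables gives $H(\mathfrak{h}_{j})\approx\pi$. Let $S$ denote the graded symmetric coalgebra. Symmetrization is an isomorphism of DG coalgebras $S(\mathfrak{h}_{j})\approx U\mathfrak{h}_{j}$ \cite[Appendix B]{Quillen}, so a choice of cycles gives a quasi-isomorphism $S(\pi)\rightarrow A_{j}$. On the other side, represent an ordered basis of $\pi$ by simplices of $G^{j}X$ whose faces are all trivial. They are primitive cycles in the DG Hopf algebra $C_{\ast}(G^{j}X)$. Their ordered monomials therefore define a map of DG coalgebras $S(\pi)\rightarrow C_{\ast}(G^{j}X)$, and it is a quasi-isomorphism by \cite{MM}.
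\end{proof}

\begin{remark}
Naturality for simplicial maps is the property enjoyed by the formulas of Adams and Baues, and by any universal formula in face and degeneracy operators. The towers of Theorem \ref{Kan} depend on choices. We do not decide whether these choices can be made functorial for continuous maps on singular complexes, or whether every finite $r$-reduced simplicial set has an integral cobar tower.
\end{remark}

Combining Theorems \ref{obstruction} and \ref{rational} gives our main result.

\begin{theorem}
\label{main}Let $R$ be a non-zero commutative ring with identity and let $r\geq2$. The following are equivalent:

\begin{enumerate}
\item[\textit{(i)}] $R$ is a $\mathbb{Q}$-algebra.

\item[\textit{(ii)}] There is a cobar tower over $R$ that is natural for all maps of $r$-reduced simplicial sets.

\item[\textit{(iii)}] The DG module $\Omega^{2}C_{\ast}(X;R)$ has a coassociative coproduct, natural for $X\in\mathcal{S}_{r}$, such that
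\begin{equation*}
H_{\ast}(\Omega^{2}C_{\ast}(X;R)\otimes_{R}k)\approx H_{\ast}(\Omega^{2}|X|;k)
\end{equation*}
as graded coalgebras for every $X\in\mathcal{S}_{r}$ and every homomorphism from $R$ to a field $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
To see that (i) implies (ii), tensor the tower of Theorem \ref{rational} with $R$. Next, (ii) implies (iii) because a quasi-isomorphism of bounded below complexes of projective modules remains one after extension of scalars. Finally, if $R$ is not a $\mathbb{Q}$-algebra, some prime $p$ lies in a maximal ideal of $R$. The residue field $k$ has characteristic $p$, and $\Omega^{2}C_{\ast}(X;R)\otimes_{R}k$ is a $2$-fold cobar complex by Example \ref{double}. So (iii) fails by Theorem \ref{obstruction}.
\end{proof}

\end{document}
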